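# Longtime behaviour of a one-dimensional model for an aging fluid with arbitrary initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the longtime behaviour of all solutions of the model for an aging fluid analysed by Benoit, He, Le Bris and Lelièvre. Under shear, every solution with nontrivial fluidity converges to the stationary state that flows exactly where the initial fluidity is positive. No smallness of the data and no condition on the coefficients is needed, and we bound the rate from above and below. Without shear, we replace the known decay estimates by exact equivalents.

## 1 Introduction

In the models of aging fluids of Derec, Ajdari and Lequeux [4], the stress relaxes at a rate $f\ge0$, the *fluidity*, which decreases at rest and increases under stress. We consider the instance studied in [1]. For a Couette flow across $\Omega=(0,1)$, the velocity $u$, the shear stress $\tau$ and the fluidity solve

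$$
\rho u_t=\eta u_{yy}+\tau_y,\qquad \lambda\tau_t=Gu_y-f\tau,\qquad f_t=(-1+\xi|\tau|)f^2-\nu f^3, \tag{1.1}
$$

with $u(t,0)=0$ and $u(t,1)=a$. The six coefficients are positive constants. By the symmetry $(u,\tau)\mapsto(-u,-\tau)$, we may take $a\ge0$. We write

$$P=\{f_0>0\},\qquad \beta=|P|.$$

Benoit, He, Le Bris and Lelièvre [1] proved global well-posedness for $H^1$ data. For $a=0$ and $\beta>0$, they showed that $\|\tau\|_{L^2}=O(t^{-\beta(1-\alpha)/\lambda})$ for every $\alpha>0$. For $a>0$, they proved convergence to the uniform shear flow in two situations: for small perturbations [1, Theorem 4.1], and for spatially constant $(u_y,\tau,f)$ under a condition on the coefficients [1, Theorem 4.2]. They observed convergence for large data numerically and left it open. They also left open the case where the fluidity vanishes on part of the domain. We know of no later work on these questions; the article [2] treats a different model. Stability of shear flows for other viscoelastic laws is studied in [3, 5, 6, 7, 8].

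The paper is organized as follows.

Section 2 extends well-posedness to merely bounded $\tau_0$ and $f_0$. This class contains the discontinuous stationary states that appear as limits.

Section 3 treats $a=0$. We show that the stress either decays exponentially or is equivalent to a nonzero multiple of

$$
\Theta(t)=\exp\Big(-\frac1\lambda\int_\Omega\log(1+tf_0(y))\,dy\Big). \tag{1.2}
$$

Outside the exponential case, the loss $\alpha$ in [1] can therefore be removed if and only if $\log f_0\in L^1(P)$.

Section 4 contains our main results, which concern $a>0$. Theorem 4.1 states that *every* solution with $\beta>0$ converges to the stationary state whose fluid region is $P$. Theorem 4.2 shows that the distance to this state at time $t$ is governed by the measure of $\{0<f_0<1/(\omega t)\}$, for an explicit $\omega>0$. Convergence is exponential if $f_0$ is bounded away from zero on $P$. Otherwise it may be algebraic or even logarithmic.

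The main tool is a Lyapunov functional that combines the relative energy with Volterra's function $x-1-\log x$, taken at a multiple of $1/f$. It has a precursor in [1, Section 4.3], where $1/f$ is combined with a quadratic function of $\tau$ in one region of the phase plane. Our functional is infinite when $1/f_0\notin L^1(P)$, so much of the work consists in controlling a small exceptional set. We use the total stress as an unknown, as Nohel, Pego and Tzavaras [7] did in their study of discontinuous stationary states of another model. Our treatment of exceptional sets is in the spirit of that work. The total stress is also equivalent to the auxiliary function $U$ of [1].

For modelling, the results say that the final flow depends on the initial data only through $P$. A point with small positive fluidity nevertheless behaves as a solid for a time of about $1/(\omega f_0)$. All our arguments are one-dimensional.

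## 2 Global existence and uniqueness for bounded data

We denote by $\|\cdot\|_p$ the $L^p(\Omega)$ norm, with $\|\cdot\|=\|\cdot\|_2$, and by $\bar q$ the average of $q$ over $\Omega$. Statements uniform in $y$ hold outside a null set. The positive constants $c,C$ never depend on time. We set

$$k=G/\eta,\qquad \kappa=\eta/\rho,\qquad \sigma=\eta u_y+\tau,\qquad w=\sigma-\bar\sigma,$$

and call $\sigma$ the total stress. Throughout the paper,

$$
u_0\in H^1,\quad u_0(0)=0,\quad u_0(1)=a,\qquad \tau_0,f_0\in L^\infty,\quad f_0\ge0. \tag{2.1}
$$

**Theorem 2.1.** *Under (2.1), system (1.1) has a unique solution such that, for all $T>0$,*

$$u\in C([0,T];H^1)\cap H^1(0,T;L^2),\qquad \sigma\in L^2(0,T;H^1),$$

$$\tau,f\in C([0,T];L^\infty)\cap H^1(0,T;L^2).$$

*The fluidity is positive on $P$ and zero elsewhere. Moreover, for every $M$ there is $C_M$, independent of $T\in(0,\infty]$, such that*

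$$
\sup_{[0,T)}\big(\|u\|+\|\tau\|+\|f\|_1\big)\le M\ \Longrightarrow\ \sup_{[0,T)}\big(\|\sigma\|+\|\tau\|_\infty+\|f\|_\infty\big)\le C_M. \tag{2.2}
$$

**Proof.** There are four steps. The a priori estimates are those of [1, Section 2], localized in time.

**Step 1: The total stress.** For a solution and $\varphi\in H^1$, we have $\frac{d}{dt}\int(\sigma-\tau)\varphi=-\eta\int u_t\varphi'=-\kappa\int\sigma_y\varphi'$. Hence, in the variational sense,

$$
\sigma_t=\kappa\sigma_{yy}+\tau_t,\quad \sigma_y|_{\partial\Omega}=0,\qquad \lambda\tau_t=k(\sigma-\tau)-f\tau, \tag{2.3}
$$

and $\bar\sigma=\eta a+\bar\tau$. Conversely, given a solution of (2.3), set $u=\eta^{-1}\int_0^y(\sigma-\tau)$. Testing with $\varphi=1$ gives $u(t,1)=a$, and testing with $\varphi=\int_y^1\psi$ gives $\rho u_t=\sigma_y$.

**Step 2: Local solution.** The Neumann heat semigroup $S(t)$ is a contraction on $L^\infty$, and $\|S(t)\sigma_0\|_\infty\le Ct^{-1/4}\|\sigma_0\|$ for $t\le1$. Write (2.3) and the equation for $f$ in integral form, with unknown
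$$(\sigma-S(t)\sigma_0,\tau,f)\in C([0,T];L^\infty)^3.$$
The right-hand sides are linear in $\sigma$ and locally Lipschitz in $(\tau,f)$. The contraction principle gives a unique solution, for a time depending only on $\|\sigma_0\|+\|\tau_0\|_\infty+\|f_0\|_\infty$.

Since $\tau_t\in L^2(0,T;L^2)$, the theory of the heat equation gives the stated regularity. It also gives $\sigma\in H^1_{loc}(L^2)\cap C(H^1)$ for positive times. Any solution in the class of the theorem solves the same integral equations, which proves uniqueness.

The formula $f=f_0\exp\int_0^tf(\xi|\tau|-1-\nu f)$ gives the sign of $f$. On $P$, the function $g=1/f$ satisfies

$$
g_t=1-\xi|\tau|+\nu f. \tag{2.4}
$$

**Step 3: Estimates on the stresses.** Since $\bar w=0$, we have $\|w\|_\infty\le\|w_y\|$. Testing (2.3) with $w$ thus gives

$$
\frac d{dt}\|w\|^2+\kappa\|w_y\|^2\le\kappa^{-1}\|\tau_t\|_1^2. \tag{2.5}
$$

The Neumann heat kernel differs from $1$ by at most $K(t)=2\sum_{n\ge1}e^{-\kappa\pi^2n^2t}\le Ct^{-1/2}e^{-ct}$. Therefore, for $t>t_1\ge0$,

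$$
\|w(t)\|_\infty\le K(t-t_1)\|w(t_1)\|_1+\int_{t_1}^tK(t-r)\|\tau_t(r)\|_1\,dr. \tag{2.6}
$$

Since $f\ge0$, the last equation in (2.3) yields

$$
\|\tau(t)\|_\infty\le e^{-kt/\lambda}\|\tau_0\|_\infty+\frac k\lambda\int_0^te^{-k(t-r)/\lambda}\|\sigma(r)\|_\infty\,dr. \tag{2.7}
$$

**Step 4: Global bounds.** The energy identity and Young's inequality give

$$
\frac12\frac d{dt}\big(G\rho\|u-ay\|^2+\lambda\|\tau\|^2\big)+G\eta\|u_y-a\|^2+\int_\Omega f\tau^2=Ga\bar\tau, \tag{2.8}
$$

$$
f_t\le\frac{\xi^2}{2\nu}f\tau^2-\frac\nu2f^3. \tag{2.9}
$$

Hence $\|u\|+\|\tau\|+\|f\|_1$ is bounded on bounded time intervals, and global existence will follow from (2.2).

Assume the hypothesis of (2.2), and let $I\subset[0,T)$ be any interval of length at most one. By (2.8) and
$$\lambda\|\tau_t\|_1\le G\|u_y\|+\|f\|_1^{1/2}\Big(\int f\tau^2\Big)^{1/2},$$
we have $\int_I\|\tau_t\|_1^2\le C_M$. Then (2.5) bounds $\|w\|$ and $\int_I\|w\|_\infty^2$. Since $\bar\sigma=\eta a+\bar\tau$, inequality (2.7) bounds $\|\tau\|_\infty$. Finally, $f\le\max(\|f_0\|_\infty,\ \xi\nu^{-1}\sup_t\|\tau\|_\infty)$. ∎

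## 3 Longtime behaviour for homogeneous boundary conditions

Recall that $\Theta$ is defined by (1.2).

**Theorem 3.1.** *Let $a=0$ and $\beta>0$. Then $f=(1+o(1))f_0/(1+tf_0)$ uniformly in $y$, and there is $A\in\mathbb R$ such that, as $t\to\infty$,*

$$
\frac{\tau}{\Theta}\to A\ \text{ in }L^\infty,\qquad \frac{t\,u_y}{\Theta}\to\frac AG(\mathbf 1_P-\beta)\ \text{ in }L^2. \tag{3.1}
$$

*For $t\ge2$,*

$$
\|u\|_{W^{1,\infty}}+\|\tau-\bar\tau\|_\infty\le C\,\frac{\Theta(t)}t,\qquad \|\sigma-\bar\sigma\|_{H^1}\le C\,\frac{\Theta(t)}{t^2}. \tag{3.2}
$$

*If $A=0$, then $\|u\|_{W^{1,\infty}}+\|\tau\|_\infty$ decays exponentially.*

*There is $\delta_0>0$, depending only on the coefficients, such that $A\ne0$ whenever $u_0=0$, $\|f_0\|_\infty\le\delta_0$, and $\tau_0$ is a constant with $0<|\tau_0|\le\delta_0$.*

**Remark 3.1.** Dominated convergence gives $\Theta(t)=t^{-\beta/\lambda+o(1)}$, so Theorem 3.1 implies the estimates of [1, Theorem 3.2]. Monotone convergence gives

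$$t^{\beta/\lambda}\Theta(t)=\exp\Big(-\frac1\lambda\int_P\log(f_0+t^{-1})\Big)\ \longrightarrow\ \exp\Big(-\frac1\lambda\int_P\log f_0\Big)\in(0,\infty].$$

Thus the power-law estimates for $u$, $\tau$ and $\sigma$ in [1] hold with $\alpha=0$ if $\log f_0\in L^1(P)$. Otherwise the estimate for $\tau$ fails with $\alpha=0$ whenever $A\neq0$. For example, $f_0=\delta_0e^{-1/y}$ gives $\Theta(t)\asymp(t^{-1}\log t)^{1/\lambda}$.

We begin with a linear estimate.

**Lemma 3.1.** *Let $z$ vanish on $\partial\Omega$, let $\bar\vartheta=0$, and set $W=\eta z_y+\vartheta$. Suppose that $(z,\vartheta,W)$ has the regularity of $(u,\tau,\sigma)$ and that*
$$\rho z_t=W_y,\qquad \lambda\vartheta_t=Gz_y-F.$$
*There are $\varepsilon_0,c_1,C_1>0$, depending only on the coefficients, such that $X^2=G\rho\|z\|^2+\lambda\|\vartheta\|^2+\varepsilon_0\|W\|^2$ satisfies*

$$
(X^2)'+2c_1X^2\le C_1\|F\|^2. \tag{3.3}
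$$

*The quantity $X$ is equivalent to $\|z\|_{H^1}+\|\vartheta\|$.*

**Proof.** The energy identity and the argument for (2.5) give

$$\big(G\rho\|z\|^2+\lambda\|\vartheta\|^2\big)'+2G\eta\|z_y\|^2=-2\int F\vartheta,$$

$$(\|W\|^2)'+\kappa\|W_y\|^2\le C(\|z_y\|^2+\|F\|^2).$$

Add a small multiple of the second relation to the first. Conclude with $\|\vartheta\|\le\|W_y\|+\eta\|z_y\|$ and the Young and Poincaré inequalities. ∎

**Proof of Theorem 3.1.** There are five steps. We apply Lemma 3.1 to $(z,\vartheta)=(u,\tau-\bar\tau)$, with $F=f\tau-\overline{f\tau}$, and write $\phi(t)=\|f(t)\|_\infty$.

**Step 1: Convergence to zero.** By (2.8), (2.9) and (2.2), the functions $\tau$ and $f$ are uniformly bounded and $\int_0^\infty\!\int f\tau^2<\infty$. Thus $\|F\|^2$ is integrable in time, and (3.3) gives $X\to0$ and $X\in L^2(0,\infty)$.

The energy in (2.8) is monotone, so $\bar\tau^2$ has a limit. The function $\bar f\bar\tau^2\le2\int f\tau^2+CX^2$ is integrable, while (2.4) gives $\bar f\ge c/(1+t)$. Hence $\bar\tau\to0$.

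It follows that $\|\tau_t\|_1\to0$, and then $\|\tau\|_\infty\to0$ by (2.6) and (2.7). By (2.4), $g_t\ge1/2$ for large $t$, so that $\phi\le C/(1+t)$. Using (2.4) again, we get $g=1/f_0+t+o(t)$ uniformly on $P$. This proves the assertion on $f$.

Set $\Theta_1(t)=\exp(-\lambda^{-1}\int_0^t\bar f)$. The bounds on $\bar f$ give, for $r\le t$,

$$
(1+t)^{-C}\le\Theta_1(t)\le(1+t)^{-c},\qquad \Theta_1(r)\le(1+t-r)^C\,\Theta_1(t). \tag{3.4}
$$

In particular, a bound by a constant times a power of $(1+t)^{-j}\Theta_1$ is preserved by convolution with $K$ or with a decaying exponential.

**Step 2: A dichotomy.** We have

$$
\|F\|\le C\phi(|\bar\tau|+X),\qquad |\lambda\bar\tau'+\bar f\bar\tau|\le C\phi X. \tag{3.5}
$$

Where $\bar\tau\ne0$, the ratio $R=X^2/\bar\tau^2$ therefore satisfies

$$R'\le-2c_1R+C\phi^2(1+R)+C\phi R(1+\sqrt R).$$

Hence there are $\phi_0,C_2>0$, depending only on the coefficients, with $C_2\phi_0^2<c_1$, such that for $\phi\le\phi_0$

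$$
R\le2\ \Rightarrow\ R'\le-c_1R+C_2\phi^2,\qquad\quad |\bar\tau|\le X\ \Rightarrow\ (X^2)'\le-c_1X^2. \tag{3.6}
$$

Choose $t_0$ such that $\phi\le\phi_0$ on $[t_0,\infty)$.

Suppose first that $\bar\tau\ne0$ and $R\le1$ at some time after $t_0$. Both properties persist, by (3.6) and because $|\bar\tau'|\le C|\bar\tau|$ while $R\le1$. Then (3.6) gives $R\le C(1+t)^{-2}$, and (3.5) gives $\lambda\bar\tau'/\bar\tau+\bar f=O(t^{-2})$. Thus $\bar\tau/\Theta_1$ has a finite nonzero limit.

In the remaining case, $|\bar\tau|\le X$ on $[t_0,\infty)$, and both quantities decay exponentially by (3.6).

In either case, $|\bar\tau|+(1+t)X\le C\Theta_1$.

**Step 3: Uniform estimates and identification of $\Theta$.** We now have $\|\tau_t\|\le C\Theta_1/(1+t)$. Inequalities (2.6) and (2.7) give $\|w\|_\infty\le CK+C\Theta_1/(1+t)$ and $\|\tau\|_\infty\le C\Theta_1$. The identities

$$\lambda(\tau-\bar\tau)_t+k(\tau-\bar\tau)=kw-F,\qquad \eta u_y=w-(\tau-\bar\tau)$$

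then give the first bound in (3.2), with $\Theta_1$ in place of $\Theta$. In the second case of Step 2, the same argument gives exponential decay in these norms.

On $P$, integrating the equation for $\log f$ yields

$$\int_0^tf=\log\frac{f_0}{f(t)}+\int_0^tf(\xi|\tau|-\nu f).$$

The last integrand is $O(t^{-1-c})$, and $\log(f_0/f)=\log(1+tf_0)+o(1)$, both uniformly in $y$. Integrating over $P$ shows that $\Theta_1/\Theta$ has a finite positive limit. This proves the first limit in (3.1), with $A=0$ exactly in the second case of Step 2.

**Step 4: Time derivatives.** For $t\ge1$, the previous bounds give

$$\|(f\tau)_t\|\le\|f_t\|_\infty\|\tau\|+\phi\|\tau_t\|\le C\Theta/t^2.$$

Apply Lemma 3.1 to the time difference quotients of $(u,\tau-\bar\tau)$ with step $h\in(0,1)$, and call $X_h$ the corresponding norm. Since $\sigma,\tau\in H^1(1,3;L^2)$, we have $\int_1^2X_h^2\le C$. Starting (3.3) from a time in $[1,2]$ at which $X_h\le C$, we obtain $X_h\le C\Theta/t^2$ for $t\ge2$. Letting $h\to0$ gives

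$$\|u_t\|+\|(\tau-\bar\tau)_t\|\le C\Theta/t^2.$$

Since $\sigma_y=\rho u_t$, this completes (3.2). It also gives, in $L^2$,

$$Gu_y=F+\lambda(\tau-\bar\tau)_t=\bar\tau(f-\bar f)+O(\Theta/t^2).$$

As $tf\to\mathbf 1_P$ boundedly and almost everywhere, the second limit in (3.1) follows.

**Step 5: Data for which $A\neq0$.** Take data as in the last assertion, with $\delta_0\le\phi_0$ and $\xi\delta_0<1$. Then $X(0)=0$ and $w(0)=0$.

As long as $\xi\|\tau\|_\infty<1$, the fluidity is nonincreasing, so that $\phi\le\phi_0$. By Step 2 we then have $\bar\tau\ne0$ and $R\le1$, and by (2.8) we have $|\bar\tau|\le|\tau_0|$. Hence $\|\tau_t\|_1\le C|\tau_0|$, and (2.6) and (2.7) give $\|\tau\|_\infty\le C|\tau_0|$. Here $C$ depends only on the coefficients.

For small $\delta_0$, these bounds therefore hold for all times, and the first case of Step 2 occurs. ∎

**Remark 3.2.** If $\beta=0$, then $f\equiv0$ and $\bar\tau(t)=\bar\tau_0+Gat/\lambda$, for any $a$. By Lemma 3.1, $(u-ay,\tau-\bar\tau)$ tends to zero exponentially in $H^1\times L^2$. For $a=0$, this is [1, Theorem 3.3].

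## 4 Longtime behaviour for non-homogeneous boundary conditions

In this section, $a>0$ and $\beta>0$.

### 4.1 Stationary states and a Lyapunov functional

For $b>0$, set

$$
\tau_*(b)=\frac{1+\sqrt{1+4\nu\xi Ga/b}}{2\xi},\qquad f_*(b)=\frac{\xi\tau_*(b)-1}\nu,\qquad \Sigma(b)=\frac{\eta a}b+\tau_*(b).
$$

These functions are smooth, positive and decreasing, and $f_*\tau_*=Ga/b$. As noted in [1, Remark 4.1], each set $Q$ of positive measure carries a stationary state with constant total stress $\Sigma(|Q|)$:

$$
u_Q=\frac a{|Q|}\int_0^y\mathbf 1_Q,\qquad \tau_Q=\tau_*(|Q|)\mathbf 1_Q+\Sigma(|Q|)\mathbf 1_{\Omega\setminus Q},\qquad f_Q=f_*(|Q|)\mathbf 1_Q.
$$

We write $(u_\infty,\tau_\infty,f_\infty)=(u_P,\tau_P,f_P)$ and $\sigma_\infty=\Sigma(\beta)$. For $\beta=1$, this is the uniform shear flow.

We shall compare the solution with the state carried by a set $Q\subset P$ with $|Q|\ge\beta/2$. All constants will be uniform with respect to such sets. Put $B=P\setminus Q$. For $p=1,2$,

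$$
\|u_Q-u_\infty\|_{W^{1,p}}+\|\tau_Q-\tau_\infty\|_p+\|f_Q-f_\infty\|_p\le C|B|^{1/p}. \tag{4.1}
$$

Once $Q$ is chosen, $\tau_*$, $f_*$ and $\Sigma$ without argument denote the values at $|Q|$. We set

$$v=u-u_Q,\qquad \theta=\tau-\tau_Q,\qquad s=\sigma-\Sigma=\eta v_y+\theta.$$

Then $v$ vanishes on $\partial\Omega$, $s=\bar\theta+w$, and

$$
\rho v_t=s_y,\qquad \lambda\theta_t=Gv_y-f\theta-\tau_Q(f-f_Q). \tag{4.2}
$$

On $Q$, define

$$h(f)=\frac{\tau_*}\xi\Big(\frac{f_*}f-1-\log\frac{f_*}f\Big),\qquad \ell=\frac\lambda2\theta^2+h(f).$$

The function $h$ is nonnegative and tends to infinity at $0$ and at $\infty$. It is comparable to $(f-f_*)^2$ on compact subsets of $(0,\infty)$, and it is at most $C(f-f_*)^2$ for $f\ge f_*/2$. Fix $f_-\in(0,f_*(\beta)/2]$ and $f_+<\infty$ such that $h(f)\le1$ implies $f_-\le f\le f_+$. Finally, set

$$\mathcal F=\frac{G\rho}2\|v\|^2+\frac\lambda2\|\theta\|^2+\int_Qh(f)+\frac\nu{4\xi^2}\int_Bf,$$

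$$D=\|v_y\|^2+\int_\Omega f\theta^2+\|f-f_Q\|^2.$$

**Lemma 4.1.** *On $Q$, for some $c_0>0$,*

$$
\ell_t\le Gv_y\theta-\frac12f\theta^2-\frac{\nu\tau_*}\xi(f-f_*)^2, \tag{4.3}
$$

$$
\ell_t\le\frac k2\|s\|_\infty^2-c_0\min(\ell,1). \tag{4.4}
$$

*If $f(t_1)$ is bounded away from zero on $Q$, then for $t\ge t_1$*

$$
\mathcal F'+cD\le C|B|. \tag{4.5}
$$

*At all times,*

$$
\|\tau_t\|_1\le C(1+\|f\|_1)^{1/2}D^{1/2},\qquad \|f\|_1\le C+D^{1/2}. \tag{4.6}
$$

*At any time when $|\{y\in Q:f\ge f_-\}|\ge\beta/4$,*

$$
\|s\|_\infty+\|\theta\|\le C(D^{1/2}+\|w\|_\infty). \tag{4.7}
$$

**Proof.** We have $h'(f)=\frac{\tau_*}{\xi}(f-f_*)/f^2$ and $1=\xi\tau_*-\nu f_*$. Hence

$$\partial_th(f)=\tau_*(f-f_*)(|\tau|-\tau_*)-\frac{\nu\tau_*}\xi(f-f_*)^2.$$

Together with (4.2), this gives

$$\ell_t=Gv_y\theta-f\theta^2+\tau_*(f-f_*)(|\tau|-\tau)-\frac{\nu\tau_*}\xi(f-f_*)^2.$$

The third term vanishes if $\tau\ge0$. If $\tau<0$, it is at most
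$$2\tau_*f|\tau|\le\tfrac12f(\tau_*+|\tau|)^2=\tfrac12f\theta^2.$$
This proves (4.3).

Next, $Gv_y\theta=k(s-\theta)\theta\le\frac k2(s^2-\theta^2)$. Distinguishing the cases $f\ge f_*/2$ and $f<f_*/2$, we find $\theta^2+(f-f_*)^2\ge c\min(\ell,1)$. This gives (4.4).

On $B$, we use (4.2) and (2.9), together with $\tau^2\le2\theta^2+2\Sigma^2$ and $-\Sigma f\theta\le\frac14f\theta^2+\Sigma^2f$. We obtain

$$
\begin{aligned}
\partial_t\Big(\frac\lambda2\theta^2+\frac\nu{4\xi^2}f\Big)&\le Gv_y\theta-\frac12f\theta^2+\frac54\Sigma^2f-\frac{\nu^2}{8\xi^2}f^3\\
&\le Gv_y\theta-\frac12f\theta^2-f^2+C.
\end{aligned}
$$

On $\Omega\setminus P$, we have $\frac\lambda2(\theta^2)_t=Gv_y\theta$. Finally,

$$\frac{G\rho}2\frac d{dt}\|v\|^2=-G\eta\|v_y\|^2-G\int v_y\theta.$$

When we integrate the three pointwise relations and add this identity, the terms $Gv_y\theta$ cancel. This gives (4.5). The functional is finite because, by (2.4), $f$ stays bounded away from zero on $Q$ on bounded time intervals.

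Estimate (4.6) follows from (4.2) and the Cauchy–Schwarz inequality. For (4.7), average the identity $\bar s=\eta v_y+\theta-w$ over $\{y\in Q:f\ge f_-\}$. On this set the integral of $\theta^2$ is at most $D/f_-$. This bounds $|\bar s|$, hence $\|s\|_\infty$, and then the $L^2$ norm of $\theta=s-\eta v_y$. ∎

### 4.2 Convergence without smallness assumption

For $1\le p\le\infty$, let

$$\Delta_p(t)=\|u-u_\infty\|_{W^{1,p}}+\|\tau-\tau_\infty\|_p+\|f-f_\infty\|_p.$$

**Theorem 4.1.** *Let $a>0$, and consider any initial data satisfying (2.1) with $\beta>0$. Then $\tau$ and $f$ are bounded on $(0,\infty)\times\Omega$. As $t\to\infty$,*

$$\|\sigma(t)-\sigma_\infty\|_\infty\to0,\qquad \Delta_p(t)\to0\quad\text{for all }1\le p<\infty.$$

**Proof.** We use the distance

$$d(t)=\|u-u_\infty\|_{H^1}+\|\tau-\tau_\infty\|+\|f-f_\infty\|_1.$$

Step 1 shows that $d$ takes arbitrarily small values, and Step 2 that it then remains small. Step 3 gives the uniform statements.

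**Step 1: The solution comes close to the stationary state.** Take $Q=\{f_0\ge\delta\}$. Then $|B|\to0$ as $\delta\to0$, and we assume $|B|\le\beta/2$. By (4.5),

$$\limsup_{T\to\infty}\frac1T\int_0^TD\le C|B|.$$

By (4.6), $\|\tau_t\|_1\le C(D^{1/2}+D^{3/4})$. Jensen's inequality then bounds the upper limit of the time average of $\|\tau_t\|_1$ by $C|B|^{1/2}$. Since $K\in L^1(0,\infty)$, inequality (2.6) gives the same bound for $\|w\|_\infty$. Therefore there are arbitrarily large times at which

$$D+\|w\|_\infty\le C|B|^{1/2}+\delta.$$

We have $|\{y\in Q:f<f_-\}|\le CD$, so (4.7) applies at these times if $\delta$ is small. With (4.1), it gives $d\le C(|B|^{1/4}+\delta^{1/2})$. Letting $\delta\to0$, we conclude that

$$
\liminf_{t\to\infty}d(t)=0. \tag{4.8}
$$

**Step 2: Stability.** We claim that, for all sufficiently small $\delta$ and all $t_1$,

$$
d(t_1)\le\delta\ \Longrightarrow\ d(t)\le C\delta^{1/4}\quad\text{for all }t\ge t_1. \tag{4.9}
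$$

No uniform bound on $\tau$ or $f$ is available yet, so we remove the set where the perturbation is large. Let

$$Q=\{y\in P:\ |\tau(t_1)-\tau_\infty|+|f(t_1)-f_\infty|\le\delta^{1/2}\}.$$

Chebyshev's inequality gives $|B|\le\delta^{1/2}$. Consequently $\ell(t_1)\le C\delta$ on $Q$. Define $L\ge0$ by

$$L'=\frac k2\|s\|_\infty^2-c_0\min(L,1),\qquad L(t_1)=\operatorname*{ess\,sup}_Q\ell(t_1).$$

By (4.4) and comparison, $\ell\le L$ on $Q$ for $t\ge t_1$. Introduce

$$\mathcal V=\mathcal F+\varepsilon_1\|w\|^2+\varepsilon_2L,$$

where $\varepsilon_1,\varepsilon_2\in(0,1)$ will be fixed independently of $\delta$. By (4.1) and $\int_Bf(t_1)\le\delta+C|B|$, we have $\mathcal V(t_1)\le C\delta^{1/2}$.

Consider times at which $\mathcal V\le\varepsilon_2$. Then $L\le1$, so $f_-\le f\le f_+$ on $Q$. Also $\int_Bf\le4\xi^2/\nu$, so that $\|f\|_1\le C$. Combining (2.5), (4.5), (4.6) and (4.7), we obtain

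$$\mathcal V'\le-cD+C|B|+\varepsilon_1\big(CD-\kappa\|w_y\|^2\big)+\varepsilon_2\big(CD+C\|w_y\|^2-c_0L\big),$$

with constants independent of $\varepsilon_1$ and $\varepsilon_2$. Fix first $\varepsilon_1$ and then $\varepsilon_2$ small enough to get

$$\mathcal V'\le-c(D+\|w_y\|^2+L)+C|B|.$$

On the other hand, (4.7) and the bounds $\int_Qh(f)\le L$ and $\int_Bf\le|B|+D$ give
$$\mathcal V\le C(D+\|w_y\|^2+L+|B|).$$
Thus

$$\mathcal V'+c\mathcal V\le C|B|\qquad\text{whenever }\mathcal V\le\varepsilon_2.$$

For small $\delta$, a continuity argument yields $\mathcal V\le C\delta^{1/2}<\varepsilon_2$ for all $t\ge t_1$.

Now $\eta v_y=\bar\theta+w-\theta$, and $(f-f_*)^2\le CL$ on $Q$. Together with (4.1), this gives $d\le C(\mathcal V+|B|)^{1/2}$, which proves (4.9).

**Step 3: Uniform bounds.** By (4.8) and (4.9), $d(t)\to0$. Hence (2.2) applies with $T=\infty$, and $\tau$ and $f$ are uniformly bounded.

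Equation (4.2) with $Q=P$ now gives $\|\tau_t\|_1\le Cd\to0$. By (2.6), $\|w\|_\infty\to0$. Also $\bar\sigma-\sigma_\infty=\overline{\tau-\tau_\infty}\to0$, so $\sigma\to\sigma_\infty$ uniformly.

In particular, $u_y=(\sigma-\tau)/\eta$ is uniformly bounded for $t\ge1$. Interpolation gives $\Delta_p\to0$ for every finite $p$. ∎

### 4.3 Rates of convergence

Define

$$\omega=\xi\sigma_\infty-1>0,\qquad m(\delta)=|\{0<f_0<\delta\}|,$$

and, for $\varepsilon\in(0,1)$,

$$m_\pm(t)=m\Big(\frac{1\pm\varepsilon}{\omega t}\Big).$$

**Theorem 4.2.** *Under the assumptions of Theorem 4.1, let $1\le p<\infty$. There are $c,C>0$, independent of $\varepsilon$, such that for every $\varepsilon\in(0,1)$ and all $t$ larger than some $t_\varepsilon$,*

$$
c\,m_-(t)\le\Delta_p(t)^p\le C\big(m_+(t)+e^{-c\varepsilon t}\big), \tag{4.10}
$$

$$
\big\|\sigma(t)-\Sigma(\beta-m_+(t))\big\|_\infty\le C\big(m_+(t)-m_-(t)+\varepsilon m_+(t)+e^{-c\varepsilon t}\big). \tag{4.11}
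$$

*Moreover, $\Delta_\infty(t)\to0$ if and only if $\operatorname{ess\,inf}_Pf_0>0$, and the convergence is then exponential. If $\tau_0,f_0\in H^1$ and $\min_{[0,1]} f_0>0$, then $\tau$ and $f$ also converge exponentially in $H^1$.*

**Remark 4.1.** The last two assertions remove the smallness assumption from [1, Theorem 4.1] and from its $H^1$ version announced in [1, Remark 4.2]. They also show that the condition on the coefficients in [1, Theorem 4.2] is unnecessary.

**Remark 4.2.** Suppose that $m(\delta)\sim M\delta^q$ as $\delta\to0$, with $M,q>0$. Then (4.10) gives $\Delta_p(t)\asymp t^{-q/p}$. Multiplying (4.11) by $t^q$, and letting $t\to\infty$ and then $\varepsilon\to0$, we obtain

$$\sigma(t,y)-\sigma_\infty\sim|\Sigma'(\beta)|\,M\,(\omega t)^{-q}\qquad\text{uniformly in }y.$$

For instance, $f_0(y)=y$ leads to the uniform shear flow, with a stress excess equivalent to $|\Sigma'(1)|/(\omega t)$. The smooth datum $f_0(y)=e^{-1/y}$ has the same limit, but $\Delta_1(t)\asymp1/\log t$.

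**Proof of Theorem 4.2.** There are four steps. The first two identify the points that are still solid at time $t$ and those that have become fluid. The third controls the effect of the former on the rest of the flow, and the fourth concludes. All terms $o(\cdot)$ are uniform in $y$.

**Step 1: Points that are still solid.** We claim that, as $t\to\infty$,

$$
|\tau(t)-\sigma_\infty|+f(t)\to0\quad\text{uniformly on }\Big\{f_0\le\frac{1-\varepsilon}{\omega t}\Big\}. \tag{4.12}
$$

By Theorem 4.1 and (2.7), $\limsup\|\tau\|_\infty\le\sigma_\infty$. For $y\in P$ in the above set and $r\le t$, equation (2.4) therefore gives

$$g(r)\ge\frac1{f_0}-\omega t-o(t)\ge\frac{\varepsilon\omega t}2$$

when $t$ is large. Thus $f\le2/(\varepsilon\omega t)$ on the whole interval $[0,t]$. This also holds outside $P$. The claim follows from Duhamel's formula for

$$\lambda(\tau-\sigma_\infty)_t+k(\tau-\sigma_\infty)=k(\sigma-\sigma_\infty)-f\tau.$$

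**Step 2: Points that have become fluid.** We claim that

$$
|\tau(t)-\tau_\infty|+|f(t)-f_\infty|\to0\quad\text{uniformly on }\Big\{f_0\ge\frac{1+\varepsilon}{\omega t}\Big\}. \tag{4.13}
$$

Set
$$t_1=\frac{1+\varepsilon/2}{1+\varepsilon}\,t,\qquad\text{so that}\qquad t-t_1\ge\frac{\varepsilon t}4.$$
Integrating the last equation in (2.3) gives
$$\int_0^{t_1}\tau=\sigma_\infty t_1+o(t)-k^{-1}\int_0^{t_1}f\tau.$$
We insert this in (2.4), using $|\tau|\ge\tau$ and the boundedness of $\tau$. For $y$ in the set of (4.13), we obtain

$$0<g(t_1)\le\frac1{f_0}-\omega t_1+o(t)+C\int_0^{t_1}f\le-\frac{\varepsilon\omega t}4+o(t)+C\int_0^{t_1}f.$$

Hence $\int_0^{t_1}f\ge c\varepsilon t$ for large $t$. Since $f$ is bounded, there is a time $r=r(y)\in[\sqrt t,t_1]$ at which $f(r,y)\ge c\varepsilon/2$.

Use the notation of Section 4.1 with $Q=P$. Then $\ell(r,y)\le C_\varepsilon$. Apply (4.4) on $[r,t]$. The length of this interval tends to infinity, and the supremum of $\|s\|_\infty$ over it tends to zero. Therefore $\ell(t,y)\to0$ uniformly, which is (4.13).

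**Step 3: An estimate linear in the measure of the solid points.** Fix a large $t$, keep $t_1$ as in Step 2, and take

$$Q=\Big\{f_0\ge\frac{1+\varepsilon}{\omega t}\Big\}=\Big\{f_0\ge\frac{1+\varepsilon/2}{\omega t_1}\Big\}.$$

Then $|B|=m_+$, where we abbreviate $m_\pm=m_\pm(t)$. We work on the time interval $[t_1,t]$, with $Q$ fixed.

By (4.13) with $\varepsilon/2$ in place of $\varepsilon$, we have $f\ge f_-$ on $Q$ throughout this interval. On $B$, both $\theta=\tau-\Sigma(|Q|)$ and $\theta_t$ are bounded. On the subset $\{0<f_0<(1-\varepsilon)/(\omega t)\}$, which has measure $m_-$, they tend to zero uniformly. This follows from (4.12), (2.3) and $\Sigma(|Q|)\to\sigma_\infty$. Hence, for $t$ large,

$$
\int_B(|\theta|+|\theta_t|)\le C\varrho,\qquad \varrho=m_+-m_-+\varepsilon m_+. \tag{4.14}
$$

We absorb the contribution of $B$ into the velocity. Put

$$\mu=\int_B\theta,\qquad \zeta=\frac1\eta\int_0^y(\theta\mathbf 1_B-\mu),\qquad z=v+\zeta.$$

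Then $z\in H^1_0$ and $|\mu|+\|\zeta_t\|_\infty\le C\varrho$. With $B^c=\Omega\setminus B$, we have

$$
s=\eta z_y+\theta\mathbf 1_{B^c}+\mu,\qquad \rho z_t=s_y+\rho\zeta_t,\qquad v_y=z_y+\mu/\eta\ \text{ on }B^c. \tag{4.15}
$$

Define

$$\mathcal G=\frac{G\rho}2\|z\|^2+\frac\lambda2\int_{B^c}\theta^2+\int_Qh(f),\qquad \widetilde D=\|z_y\|^2+\int_Q\big(\theta^2+(f-f_*)^2\big).$$

We differentiate $\mathcal G$ using (4.3) and (4.15). The terms $G\int_{B^c}z_y\theta$ cancel, and we are left with

$$\mathcal G'+c\widetilde D\le G\rho\int\zeta_tz+k\mu\int_{B^c}\theta\le C\varrho\big(\|z\|+\|\theta\|_{L^2(B^c)}\big).$$

By (4.2), (4.14) and (4.15),

$$
\|\tau_t\|_1\le C(\widetilde D^{1/2}+\varrho). \tag{4.16}
$$

Averaging the first identity in (4.15) over $Q$ bounds $|\bar s|$ by $C(\widetilde D^{1/2}+\|w\|+\varrho)$. The same identity then gives this bound for $\|\theta\|_{L^2(B^c)}$. Also $h(f)\le C(f-f_*)^2$ on $Q$.

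We combine these estimates with (2.5) and Young's inequality. For a small fixed $\varepsilon_3>0$, the functional $\mathcal H=\mathcal G+\varepsilon_3\|w\|^2$ satisfies

$$\mathcal H'+c\mathcal H\le C\varrho^2.$$

Since $\mathcal H(t_1)\le C$, it follows that

$$
\mathcal H(r)^{1/2}\le C\big(\varrho+e^{-c(r-t_1)}\big),\qquad t_1\le r\le t. \tag{4.17}
$$

Conversely, $|\bar s|=|\bar\theta|\le C(\mathcal H^{1/2}+\varrho)$. By (4.15), we then have $\widetilde D^{1/2}\le C(\mathcal H^{1/2}+\varrho)$. Inserting (4.16) and (4.17) into (2.6) gives

$$\|s(t)\|_\infty\le C(\varrho+e^{-c\varepsilon t}).$$

This is (4.11). The constants in this step depend on the uniform bounds of Theorem 4.1, but not on $\varepsilon$.

**Step 4: Conclusion.** We have $\varrho\le2m_+$. Estimates (4.11), (4.14) and (4.17), together with $\int_Bf\le Cm_+$, give at time $t$

$$\|v_y\|_1+\|\theta\|_1+\|f-f_Q\|_1\le C(m_++e^{-c\varepsilon t}).$$

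By (4.1), this is the upper bound in (4.10) for $p=1$. The general case follows because $u_y$, $\tau$ and $f$ are bounded.

By (4.12), $|f-f_\infty|\ge f_*(\beta)/2$ on a set of measure $m_-$. This gives the lower bound in (4.10). It also shows that $\Delta_\infty$ does not tend to zero if $\operatorname{ess\,inf}_Pf_0=0$.

Suppose now that $\operatorname{ess\,inf}_Pf_0>0$, and take $\varepsilon=1/2$. For large $t$ we have $m_\pm=0$ and $Q=P$, so (4.11) gives $\|s\|_\infty\le Ce^{-ct}$. By (4.13), eventually $\ell\le1$ on $P$, and (4.4) then gives $\ell\le Ce^{-ct}$. Outside $P$, we have $\lambda\theta_t+k\theta=ks$. Since $\eta v_y=s-\theta$, we conclude that $\Delta_\infty\le Ce^{-ct}$.

Finally, let $\tau_0,f_0\in H^1$ with $\min f_0>0$. By [1, Theorem 2.1], $H^1$ data give a solution with $\tau,f\in C([0,T];H^1)$ and $u\in L^2(0,T;H^2)$ for all $T$. By uniqueness, it is our solution. For large $t$ we have $\tau>0$ everywhere, and $Y=(\tau_y,f_y)^{T}$ solves

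$$Y_t=J(t,y)\,Y+\begin{pmatrix}kw_y/\lambda\\0\end{pmatrix},\qquad J(t,y)\to\begin{pmatrix}-(k+f_*)/\lambda&-\tau_*/\lambda\\ \xi f_*^2&-\nu f_*^2\end{pmatrix}\ \text{ uniformly in }y.$$

The limit matrix has negative trace and positive determinant. It therefore has a strict quadratic Lyapunov function, which also serves for $J(t,y)$ when $t$ is large. By (2.5), $\int_t^{t+1}\|w_y\|^2\le Ce^{-ct}$. Gronwall's lemma gives $\|Y(t)\|\le Ce^{-ct}$, which completes the proof. ∎
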